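\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\pP}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\begin{document}
\title{Irreducible fake quadrics and the reduced norms of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs, free of machine computation, of D\v zambi\'c's two main results on fake quadrics uniformized by irreducible lattices in $\psl_2(\RR)\times\psl_2(\RR)$: the bounds on the field of definition, and the list of classes over real quadratic fields. The list has to be corrected. We show that there are exactly 51 non-empty classes, among them the two that he left open.
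\end{abstract}

\section{Introduction}
By a \textbf{fake quadric} we mean a minimal complex surface of general type with
$$q=p_g=0,\qquad c_1^2=2c_2=8.$$
Kuga and Shavel \cite{Sh} obtained such surfaces by dividing the product $\HH\times\HH$ of two upper half planes by irreducible lattices, and Otsubo \cite{Ot} added further examples. Each of these lattices comes from a quaternion algebra $B$ over a totally real field $k$.

D\v zambi\'c \cite{Dz} began their classification, along the lines of the work of Prasad and Yeung \cite{PY} on fake projective planes. (We always refer to the arXiv version of \cite{Dz}.) His first result is that $n=[k:\QQ]\leq 33$, together with bounds for the degree of a certain class field $k'_B$ of $k$ when $n\geq9$. The proof uses the method of Chinburg and Friedman \cite{CF86}, which combines the Brauer--Siegel inequality, regulator bounds and discriminant bounds with contributions from primes. His second result is a list of 39 classes of lattices over real quadratic fields, with examples in all but two. It rests on class number tables, a computer search through the discriminants up to 1285, and computations with PARI. Linowitz, Stover and Voight \cite{LSV} refined the analytic method and enumerated by computer, in all degrees, the maximal lattices which might contain a lattice of a fake quadric. They allow lattices that interchange the two factors, which we do not consider. They also noted that their list disagrees with that of \cite{Dz}.

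We derive both results from one question: \emph{which square classes of $k$ are reduced norms of involutions?}
\begin{itemize}
\item A finite rotation group has at most three conjugacy classes of involutions. Hence many square classes force a definite quaternion algebra to have large mass. This controls the class group factor in the volume formula, without regulators or the Brauer--Siegel inequality.
\item If a lattice of a fake quadric has index two in $\Delta$, all involutions of $\Delta$ have the same reduced norm modulo squares. Together with the evident conditions on the index, this excludes all false candidates but one. The last is excluded by an explicit identity.
\item A square class which is not the norm of an involution gives a subgroup with little torsion. What torsion remains is removed by a congruence condition at ramified primes.
\end{itemize}

The first point gives Theorem \ref{degree}, which says that $n\leq29$ and contains all of D\v zambi\'c's bounds for $k'_B$. The other two give Theorem \ref{main}, the classification over real quadratic fields. A finite enumeration is still needed, but it is displayed in full and can be checked by hand. The list of \cite{Dz} cannot be proved as printed: it omits thirteen classes, and one of its classes is empty (Remark \ref{compare}). We prove the corrected statement and construct a lattice in every class, including the open cases over $\QQ(\sqrt{13})$ and $\QQ(\sqrt{17})$.

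The passage to maximal lattices and the use of the integrality of the index follow \cite{PY,Dz}. The idea of bounding a class group through an auxiliary quaternion algebra appears in the ``Fuchsian gambit'' of \cite{LSV}, where it supplements the analytic estimates. Lemma \ref{embed} is a form of the torsion criterion of Chinburg and Friedman \cite{CF00}. Fixed points of involutions of fake quadrics were counted by D\v zambi\'c and Roulleau \cite{DR}. Siegel's formula is used for a related enumeration in \cite{DE}. Lemma \ref{build} unifies constructions from \cite{Sh,Ot,Dz}, and most of our examples are theirs.

\section{Preliminaries}
\subsection{Arithmetic lattices and their volumes}
For a cocompact irreducible lattice $\Gamma<\psl_2(\RR)^2$ put $X_\Gamma=\Gamma\backslash\HH^2$ and $\chi(\Gamma)=\operatorname{vol}(X_\Gamma)/16\pi^2$. If $\Gamma$ is torsion-free, then $X_\Gamma$ is minimal of general type, with $q=0$, $\chi(\Gamma)=1+p_g$ and $c_1^2=2c_2=8\chi(\Gamma)$; see \cite{MS,Sh}. Thus the lattices of fake quadrics are the torsion-free $\Gamma$ with $\chi(\Gamma)=1$. Since $\chi(\Gamma)$ is a positive integer, it is enough to check that $\chi(\Gamma)\leq1$.

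Let $k$ be totally real of degree $n$, with discriminant $d$, class number $h_k$ and ring of integers $\mathfrak o$. Let $k_+$ be its group of totally positive elements, and put
$$M=2^{1-n}|\zeta_k(-1)|=2d^{3/2}\zeta_k(2)/(4\pi^2)^n.$$
For a finite set $T$ of primes, let $H_T$ and $C_T$ be the kernel and the cokernel of the valuation map
$$k_+/k^{*2}\longrightarrow\bigoplus_{v\notin T}\ZZ/2\ZZ .$$
So $C_T$ is the narrow class group modulo squares and the primes in $T$. We have
\begin{equation}\label{order}
|H_T|=2^{|T|}\,|C_T|.
\end{equation}
Indeed, let $Cl_T$ be the class group of the ring of $T$-integers. On all of $k^*/k^{*2}$ the valuation map has cokernel $Cl_T/Cl_T^2$ and, by the unit theorem, kernel of order $2^{n+|T|}|Cl_T[2]|$. Restricting to $k_+/k^{*2}$, which has index $2^n$, divides the ratio of the orders of kernel and cokernel by $2^n$.

Let $B$ be a quaternion algebra over $k$ and $R$ its set of ramified finite primes. Let $S$ be a finite set of primes disjoint from $R$, and $T=R\cup S$. Put
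$$e_v=\frac{Nv-1}{2}\quad(v\in R),\qquad e_v=\frac{Nv+1}{2}\quad(v\in S).$$
An \textbf{order of level $S$} is an Eichler order $\EE\subset B$ whose level is the product of the primes in $S$. With $B^+=\{x\in B\mid\Nrd x\in k_+\}$ we define
$$\Delta=\Delta_\EE=\{x\in B^+\mid x\EE x^{-1}=\EE\}/k^*,\qquad
\Delta^1=\{x\in\EE\mid\Nrd x=1\}/\{\pm1\}.$$
We use the following classical facts.

\begin{thm}[Margulis, Borel, Shimizu, Eichler; see \cite{Ma,Bo,Vo}]\label{classical}\leavevmode
\begin{enumerate}
\item[a)] Every cocompact irreducible lattice in $\psl_2(\RR)^2$ is contained in a group $\Delta$, where $B$ is a division algebra split at exactly two real places. For such $B$ the reduced norm induces an isomorphism $\Delta/\Delta^1\cong H_T$, and $\chi(\Delta^1)=M\prod_{v\in T}2e_v$.
\item[b)] If $B$ is totally definite, then $\sum_\EE 1/|\Delta_\EE|=M\prod_{v\in T}e_v$, where $\EE$ runs through the conjugacy classes of orders of level $S$.
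\end{enumerate}
\end{thm}

Part b) is Eichler's mass formula. In its usual form it sums $1/[\EE^*:\mathfrak o^*]$ over ideal classes, with total $h_kM\prod2e_v$. The conjugacy class of $\EE$ accounts for $2^{|T|}h_k/[\Delta_\EE:\EE^*/\mathfrak o^*]$ ideal classes, which gives the form above.

\subsection{Elements of finite order}
Fix an order $\EE_0$ of level $S$. Every other one is $y\EE_0y^{-1}$ for a finite idele $y$ of $B$, and the class of $\Nrd y$ in $C_T$ is its \textbf{spinor genus}. This is invariant under conjugation by $B^+$. If $B$ is not totally definite, each spinor genus is a single $B^+$-conjugacy class, by strong approximation.

\begin{lemma}[Compare \cite{CF00}]\label{embed}
Let $K=k(x)$ be a totally imaginary quadratic extension, with $x$ of finite order in $K^*/k^*$. Then $K$ embeds in $B$ so that $x$ normalizes an order of level $S$ if and only if
\begin{enumerate}
\item[i)] no $v\in R$ splits in $K$, and the square class of $N_{K/k}(x)$ lies in $H_T$;
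\item[ii)] for each $v\in S$ with $\ord_vN_{K/k}(x)$ even, the characteristic polynomial of $x$ has a root modulo $v$, after $x$ is scaled to have unit norm at $v$.
\end{enumerate}
In that case $x$ normalizes orders in at least half of the spinor genera, and in all of them if $R\neq\emptyset$.
\end{lemma}
\begin{proof}
The condition on $R$ is the criterion for $K$ to embed in $B$. The existence of the order is a local question, and there is no condition at $v\in R$. For $v\notin R$, the element $x$ acts with finite order on the tree of maximal orders of $M_2(k_v)$. It has to fix a vertex if $v\notin S$, and to preserve an edge if $v\in S$. If its norm has odd valuation, it inverts an edge and fixes no vertex. Otherwise it fixes a vertex and inverts no edge, and the edges it fixes at a fixed vertex correspond to the eigenlines of its reduction. This proves the equivalence.

If $x$ normalizes $\EE$, it normalizes $y\EE y^{-1}$ for every finite idele $y$ of $K$. By class field theory the norms of these ideles form a subgroup of index at most two in $C_T$. The index is two only if $K$ lies in the class field of $C_T$. Then all primes of $T$ split in $K$, so $R=\emptyset$.
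\end{proof}

\subsection{Bounds for the field of definition}
Let $D$ be the set of primes of $k$ above $2$.

\begin{lemma}\label{mass}
If $n\geq3$, then $|H_D|^2\leq48n^2M\prod_{v\in D}(Nv+1)$.
\end{lemma}
\begin{proof}
We use a totally definite algebra, with $T=D$. For even $n$ take $R=\emptyset$. For odd $n$ take $R=\{w\}$, where $w\in D$ has odd local degree. In that case $-1$ is not a square in $k_w$. So the $a\in H_D$ with $-a\in k_w^{*2}$, if there are any, form a non-trivial coset of a subgroup, and they make up at most half of $H_D$.

Apply Lemma \ref{embed} to $x=\sqrt{-a}$ with $a\in H_D$. Condition ii) holds, since every element of a finite field of characteristic $2$ is a square. For even $n$, every $a$ is therefore the norm of an involution in at least half of the spinor genera. For odd $n$, at least half of the $a$ occur in every spinor genus. In both cases there are at least $|H_D||C_D|/2$ pairs consisting of a conjugacy class of orders $\EE$ and the square class of the norm of an involution in $\Delta_\EE$.

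Each $\Delta_\EE$ is a finite subgroup of $\mathrm{SO}(3)$, so it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. It has at most three conjugacy classes of involutions. Hence there are at least $|H_D||C_D|/6$ classes of orders. If $\Delta_\EE$ has an element of order $m>6$, then $\cos(2\pi/m)\in k$ and $\sqrt m\leq\varphi(m)\leq2n$. It follows that $|\Delta_\EE|\leq\max(60,8n^2)=8n^2$. The mass formula now gives
$$M\prod_{v\in D}e_v\geq\frac{|H_D||C_D|}{48n^2}.$$
Multiply by $2^{|D|}$ and use (\ref{order}).
\end{proof}

Following \cite{Dz}, let $k'_B$ be the largest elementary abelian $2$-extension of $k$ inside the Hilbert class field in which all primes of $R$ split completely.

\begin{thm}\label{degree}
Suppose that an irreducible lattice of a fake quadric is defined by a quaternion algebra $B$ over $k$, and that $n\geq3$. Then
$$d^{3/2}\leq24n^2(9\pi^2)^n.$$
Moreover $n\leq29$, and $nh_k<64$ if $n\geq9$. In particular $[k'_B:k]\leq4$ for $n\geq9$, and $[k'_B:k]\leq2$ for $n\geq16$.
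\end{thm}
\begin{proof}
The lattice lies in some $\Delta$ with $\chi(\Delta)\leq1$, so $M\prod_{v\in T}2e_v\leq|H_T|\leq2^{|T\setminus D|}|H_D|$. As $2e_v\geq1$ for all $v$ and $2e_v\geq2$ for $v\notin D$, we get $M\leq|H_D|$. Lemma \ref{mass} then gives $M\leq48n^2\prod_{v\in D}(Nv+1)$. Keeping only the Euler factors of $\zeta_k(2)$ at $D$, we obtain
$$d^{3/2}\leq24n^2(4\pi^2)^n\prod_{v\in D}(Nv+1)(1-Nv^{-2}).$$
A prime of norm $2^f$ contributes at most $(9/4)^f$ to the product. This proves the inequality.

Consequently $\frac1n\log d\leq\frac23\left(\log9\pi^2+\frac1n\log24n^2\right)$. The right side decreases with $n$. It is less than $3.553$ for $n\geq9$ and less than $3.214$ for $n\geq30$. By the unconditional Odlyzko--Poitou bound \cite{Po}, the root discriminant $\delta$ of a totally real field of degree $N$ satisfies
$$\log\delta\geq\gamma+1+\log4\pi-8.6N^{-2/3}>4.108-8.6N^{-2/3},$$
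where $\gamma$ is Euler's constant. This exceeds $3.217$ for $N\geq30$ and $3.57$ for $N\geq64$. Apply it to $k$ and to its Hilbert class field, which is totally real of degree $nh_k$ and has the same root discriminant. Finally, $[k'_B:k]$ is a power of two dividing $h_k$.
\end{proof}

\section{Fake quadrics over real quadratic fields}
From now on $k=\QQ(\sqrt d)$ is real quadratic and $B$ is a totally indefinite division algebra. So $R$ is non-empty and has even cardinality. By Theorem \ref{classical} and (\ref{order}), a lattice of a fake quadric in $\Delta$ has index
\begin{equation}\label{index}
I=\frac1{\chi(\Delta)}=\frac{2|C_T|}{\zeta_k(-1)\prod_{v\in T}e_v}.
\end{equation}
As in \cite{Dz}, the \textbf{class} $[k,R,S,I]$ is the set of torsion-free subgroups of this index in the groups $\Delta$ belonging to $k$, $R$ and $S$. We have to decide which classes are non-empty.

We write $\pP_q$ for a prime of norm $q$ and $\pP'_q$ for its conjugate. In tables and in the symbol $(R;S)$ a prime is represented by its norm, and an empty $S$ is omitted. For example, $(2,7;7')$ means $R=\{\pP_2,\pP_7\}$ and $S=\{\pP_7'\}$. Galois conjugation only interchanges the factors of $\HH^2$, so we list pairs $(R;S)$ up to conjugation. Where the choice of a prime matters, we fix it as follows.
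\begin{itemize}
\item For $d=5$, $\pP_{19}=\big((9+\sqrt5)/2\big)$. For $d=13$, $\pP_3=(4+\sqrt{13})$.
\item For $d=17$, $\pP_2=(\varpi)$ with $\varpi=(5+\sqrt{17})/2$, and $\pP_{13}=(9+2\sqrt{17})$.
\item For $d=33$, $\pP_2$ is the prime with $\sqrt{33}\equiv1\bmod\pP_2^3$.
\end{itemize}

\subsection{Involution classes}
Call $a\in H_T$ an \textbf{involution class} if it is the reduced norm of an element of order two in $\Delta$. Such an element satisfies $x^2=-\Nrd x$. Since $R\ne\emptyset$, Lemma \ref{embed} applies to every order of level $S$ and gives:
\begin{equation}\label{inv}
\begin{gathered}
\textit{$a\in H_T$ is an involution class if and only if $-a$ is a non-square at every $v\in R$}\\
\textit{and a square at every $v\in S$ with $v\nmid2$ and $\ord_va$ even.}
\end{gathered}
\end{equation}
In particular, $a$ is an involution class if it has odd valuation at all primes of $T$.

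An element of $\Delta$ of odd order lies in $\Delta^1$. An element of prime order $\ell$ in $\Delta^1$ comes from a root of unity, so $\ell=2$, $\ell=3$ or $\ell=d=5$. Put $K_2=k(\sqrt{-1})$, $K_3=k(\sqrt{-3})$ and $K_5=k(e^{2\pi i/5})$. Say that $\ell$ is \textbf{blocked} if some $v\in R$ splits in $K_\ell$, or some $v\in S$ with $v\nmid\ell$ does not. By Lemma \ref{embed}, $\Delta^1$ has an element of order $\ell$ exactly when $\ell$ is not blocked.

A prime $v\nmid\ell$ splits in $K_2$, $K_3$ or $K_5$ if and only if $Nv\equiv1$ modulo $4$, $3$ or $5$, respectively. In addition, $\pP_2$ splits in $K_2$ for $d=28,60$, because $-d/4\equiv1\bmod8$. Likewise $\pP_3$ splits in $K_3$ for $d=24,33,60$, because $-d/3\equiv1\bmod3$.

\begin{lemma}\label{obstruction}
Suppose that $\Delta$ contains a lattice $\Gamma$ of a fake quadric.
\begin{enumerate}
\item[a)] The order of every torsion element of $\Delta$ divides $I$.
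\item[b)] If $I=2$, there is exactly one involution class.
\end{enumerate}
\end{lemma}
\begin{proof}
A finite subgroup of $\Delta$ acts freely on $\Delta/\Gamma$, which gives a).

Let $I=2$, and let $\sigma$ be the involution of $X=X_\Gamma$ induced by $\Delta$. An involution in $\Delta$ is a half-turn in both factors of $\HH^2$, and point stabilizers in $\Delta$ have order at most two. So the fixed points of $\sigma$ are isolated, and they correspond to the conjugacy classes $\iota_1,\dots,\iota_N$ of involutions in $\Delta$. A character $\psi\colon\Delta\to\{\pm1\}$ defines a flat line bundle $L$ on $X$, together with a lift of $\sigma$ of order two. The holomorphic Lefschetz formula \cite{AB} reads
$$\sum_j(-1)^j\tr\big(\sigma\mid H^j(X,L)\big)=\tfrac14\big(\psi(\iota_1)+\dots+\psi(\iota_N)\big).$$
For $\psi=1$ the left side is $1$, so $N=4$. For any $\psi$ the left side is an integer congruent modulo $2$ to $\chi(X,L)=\chi(X,\OO_X)=1$. Hence the four signs $\psi(\iota_j)$ are equal. As the characters of $H_T$ separate its elements, b) follows.
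\end{proof}

The parity step is the familiar argument that an even set of nodes has cardinality divisible by four.

\subsection{Integrality of the index}
Let $\omega$ be the number of prime divisors of $d$. By genus theory and (\ref{order}), $|H_\emptyset|=|C_\emptyset|=2^{\omega-1}$. A set of primes is the set of odd valuations of an element of $k_+$ if and only if its product is trivial in $C_\emptyset$. The square classes of these elements then form a coset of $H_\emptyset$. Put
$$c=2^{\omega-1}/\zeta_k(-1).$$

\begin{lemma}\label{fields}
If $[k,R,S,I]$ is non-empty, then
\begin{equation}\label{div}
c\Big/\prod_{v\in T}e_v\ \text{ is a positive integer,}
\end{equation}
and $d$ is one of $5,8,12,13,17,21,24,28,29,33,41,60,65,69,77$.
\end{lemma}
\begin{proof}
The number in (\ref{div}) equals $\frac12I\,|C_\emptyset|/|C_T|$. If $C_T$ is a proper quotient of $C_\emptyset$, this is an integer. Otherwise all primes of $T$ are trivial in $C_\emptyset$, so some $a\in H_T$ has odd valuation at all of them. It is an involution class, and so $I$ is even. This proves (\ref{div}).

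According as $2$ is inert, ramified or split, $\prod e_v$ is at least $1$, $\frac12$ or $\frac14$. Comparing Euler factors shows that $\zeta_k(2)/\zeta(4)$ is at least $1$, $\frac54$ or $\frac53$ in these three cases. Since $\zeta_k(-1)=\frac1{360}d^{3/2}\zeta_k(2)/\zeta(4)$, the inequality $c\geq\prod e_v$ gives
$$d^{3/2}\leq180\cdot2^\omega,\qquad d^{3/2}\leq288\cdot2^\omega,\qquad d^{3/2}\leq432\cdot2^\omega,$$
respectively. These fail for $\omega\geq4$, where $d\geq420\cdot11^{\omega-4}$. The 32 remaining discriminants are shown in Table \ref{zeta}. The values there come from Siegel's formula (see \cite{Za})
$$\zeta_k(-1)=\frac1{60}\sum_{b\in\ZZ,\ b^2<d,\ b\equiv d\,(2)}\sigma_1\Big(\frac{d-b^2}4\Big),$$
where $\sigma_1$ is the sum of divisors. As $2e_v\in\ZZ$, condition (\ref{div}) forces the numerator of $\zeta_k(-1)$ to be a power of two. This leaves the stated fields.
\end{proof}

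\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.35}\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{c|*{16}{c}}
\hline
$d$&5&13&17&21&29&33&37&41&57&65&69&73&77&89&105&129\\
$\zeta_k(-1)$&$\frac1{30}$&$\frac16$&$\frac13$&$\frac13$&$\frac12$&1&$\frac56$&$\frac43$&$\frac73$&$\frac83$&2&$\frac{11}3$&2&$\frac{13}3$&6&$\frac{25}3$\\
\hline
$d$&8&12&24&28&40&44&56&60&76&88&92&104&120&140&156&168\\
$\zeta_k(-1)$&$\frac1{12}$&$\frac16$&$\frac12$&$\frac23$&$\frac76$&$\frac76$&$\frac53$&2&$\frac{19}6$&$\frac{23}6$&$\frac{10}3$&$\frac{25}6$&$\frac{17}3$&$\frac{19}3$&$\frac{26}3$&9\\
\hline
\end{tabular}
\caption{Zeta values}\label{zeta}
\end{table}

\subsection{Possible quaternion algebras and levels}
The factor $e_v$ is an integer unless $v\mid2$. So (\ref{div}) implies that $2e_v=Nv\mp1$ divides $4c$, or $8c$ if $2$ splits. The third column of Table \ref{cand} lists all primes for which $Nv-1$ or $Nv+1$ has this property; a star marks a pair of conjugate primes. The solutions $(R;S)$ of (\ref{div}) are found by forming products from this column.

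For instance, let $d=21$, so that $c=6$. The primes of norm $3,4,5,7$ have $e_v=1,\frac32,2,3$ in $R$ and $e_v=2,\frac52,3,4$ in $S$. If $\pP_4\in R$, the product of the other factors divides $4$. This gives $(3,4)$, $(3,4;7)$, $(4,5)$, $(4,5;3)$ and $(3,4,5,5')$. Otherwise $\pP_4\notin T$, and we get $(3,5)$, $(3,5;5')$, $(3,7)$ and $(5,7)$.

For each of the fifteen fields, \emph{the solutions of (\ref{div}) are those in the last column of Table \ref{cand} together with those in Table \ref{final}.}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|p{6.6cm}|}
\hline
$d$&$c$&primes&solutions $(R;S)_I$ to be excluded\\
\hline
5&30&$4,5,9,11^*,19^*,29^*,31^*,41^*,59^*,61^*$&$(4,5;19)_2$\\
8&12&$2,7^*,9,17^*,23^*,25,47^*$&none\\
12&12&$2,3,11^*,13^*,23^*,25,47^*,49$&$(2,3;23)_2$, $(2,3;47)_1$, $(2,13;3)_2$, $(2,25;3)_1$, $(2,49)_1$, $(3,25)_1$\\
13&6&$3^*,4,13,23^*,25$&none\\
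17&3&$2^*,9,13^*,25$&$(2,9;2')_2$, $(2,13')_2$\\
21&6&$3,4,5^*,7$&$(3,4;7)_1$, $(3,5)_3$, $(3,5;5')_1$, $(3,7)_2$, $(4,5;3)_1$, $(5,7)_1$, $(3,4,5,5')_1$\\
24&4&$2,3,5^*$&$(2,5)_4$, $(2,5;3)_2$, $(5,5')_1$, $(2,3,5,5')_2$\\
28&3&$2,3^*,7$&$(2,3;3')_3$, $(2,7;3)_1$, $(3,3')_3$, $(3,3';2)_2$, $(3,7)_1$, $(2,3,3',7)_2$\\
29&2&$5^*,7^*,9$&none\\
33&2&$2^*,3,17^*$&$(2,2')_8$, $(2,2';3)_4$, $(2,2',3,17)_1$\\
41&$3/4$&$2^*,5^*$&$(2,2')_6$, $(2,2';5)_2$\\
60&2&$2,3,5,7^*$&$(2,5)_2$, $(3,5)_{1/2}$, $(2,3;7)_{1/2}$, $(2,5;3)_{1/2}$\\
65&$3/4$&$2^*,5,7^*$&$(2,2')_3$, $(2,2';5)_1$\\
69&1&$3,5^*$&none\\
77&1&none&none\\
\hline
\end{tabular}
\caption{Admissible primes and false candidates}\label{cand}
\end{table}

To compute $I$ we need the classes of these primes in $C_\emptyset$, which are given by the genus characters. If $\omega=1$, the group is trivial. If $\omega=2$, call a prime \textbf{negative} when it is non-trivial in $C_\emptyset$. This means that it is inert in $K_3$ for $d=12,21,24,33$, in $K_2$ for $d=28$, and in $k(\sqrt5)$ for $d=65$. For $d=65$ the primes above $2$ are negative. For the other five fields we record the negative primes of Table \ref{cand}, a generator $u$ of $H_\emptyset$, and some negative primes at which $u$ is not a square.
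\begin{center}
\begin{tabular}{l|ccccc}
$d$&12&21&24&28&33\\ \hline
negative primes&$2,3,11^*,23^*,47^*$&$3,5^*$&$2,5^*$&$3^*,7$&$2^*,17^*$\\
$u$&2&3&2&2&3\\
$u$ is a non-square at&$2,3$&$5^*$&$5^*$&$3^*$&$17^*$
\end{tabular}
\end{center}
For $d=60$ the class field of $C_\emptyset$ is $K_2K_3$. The primes $\pP_2,\pP_5$ lie in one non-trivial class, and $\pP_3,\pP_7$ lie in another. It follows that $C_T$ is trivial for every solution except $d=60$, $(2,5)$, where it has order two. Formula (\ref{index}) now gives the indices in Tables \ref{cand} and \ref{final}.

\subsection{Empty classes}
\begin{lemma}\label{empty}
All classes in the last column of Table \ref{cand} are empty.
\end{lemma}
\begin{proof}
Three entries for $d=60$ have $I\notin\ZZ$. For the others we use Lemma \ref{obstruction}.

\emph{Elements of order $3$ or $4$.} The prime $3$ is not blocked and does not divide $I$ in the first three entries for $d=24$, the first two for $d=33$, and the first for $d=60$. For $d=41,65$, Lemma \ref{embed} applied to $1+\sqrt{-1}$ gives an element of order $4$, whereas $4\nmid I$.

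In all remaining entries $I\leq3$. So it suffices to find one involution class when $I$ is odd, and two when $I=2$.

\emph{An even number of negative primes in $T$.} Here two elements of $H_T$ have odd valuation at all of $T$, and both are involution classes. This excludes $(2,13;3)$ and $(2,25;3)$ for $d=12$, the entries $(3,5)$ and $(4,5;3)$ for $d=21$, and the first five entries for $d=28$.

\emph{An odd number of negative primes in $T$.} Let $v\in R$ be negative, with $u$ a non-square at $v$. Two elements $a,ua\in H_T$ have odd valuation exactly on $T\setminus\{v\}$. At least one of $-a$, $-ua$ is a non-square at $v$, and this gives an involution class. Different primes $v$ give different classes. There are two such primes in the entries
$$d=12:\ (2,3;23),\ (2,3;47);\qquad d=24:\ (2,3,5,5');\qquad d=28:\ (2,3,3',7).$$
There is at least one in the following entries, all of which have $I=1$:
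$$d=12:\ (2,49),\ (3,25);\qquad d=21:\ (3,5;5'),\ (5,7),\ (3,4,5,5');\qquad d=33:\ (2,2',3,17).$$

\emph{Explicit involution classes.} Criterion (\ref{inv}) excludes four more entries.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$d$&$(R;S)_I$&involution classes&congruence used\\ \hline
5&$(4,5;19)_2$&$5+\sqrt5$, \ $(5+\sqrt5)(9+\sqrt5)/2$&$-(5+\sqrt5)\equiv4\bmod\pP_{19}$\\
17&$(2,9;2')_2$&$3\varpi$, \ $6$&none\\
17&$(2,13')_2$&$\varpi$, \ $\varpi(9-2\sqrt{17})$&$-\varpi\equiv5\bmod\pP'_{13}$\\
21&$(3,4;7)_1$&$7+\sqrt{21}$&$-(7+\sqrt{21})\equiv-1\bmod\pP_3$
\end{tabular}
\end{center}

\emph{The last entry: $d=21$, $(3,7)$, $I=2$.} The element $b=42+8\sqrt{21}=2\sqrt{21}\,(4+\sqrt{21})$ is totally positive and generates $\pP_4\pP_3\pP_7\pP_5$. The Hilbert symbol $(-1,b)$ is $-1$ at $\pP_3$ and $\pP_7$. It is $1$ at all other places not above $2$, and hence also at $\pP_4$ by reciprocity. So $B$ has generators $i,j$ with $i^2=-1$, $j^2=b$ and $ij=-ji$. Put
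$$x=\tfrac12\big(12+3\sqrt{21}+7i+3j\big),\qquad y=x^{-1}i.$$
Then $\Nrd x=\Nrd y=1$, and the reduced traces of $x$, $y$, $xy$ are $12+3\sqrt{21}$, $7$, $0$. Hence $1,x,y,xy$ span an order. As $C_T$ is trivial, we may take for $\EE$ a maximal order containing it.

Now $\Nrd(1+x)=14+3\sqrt{21}$ is totally positive of norm $7$, and $\Nrd(1+y)=9$. So $1+x$ and $1+y$ are units of $\EE$ locally outside $R$, and they define elements of $\Delta$. Every $z$ of reduced norm one satisfies $(1+z)^2=\Nrd(1+z)\,z$. In $\Delta$ we therefore have
$$i=xy=(1+x)^2(1+y)^2.$$
Thus every subgroup of index two contains the involution $i$.
\end{proof}

Note that this proof does not assume $\Gamma$ to be a congruence subgroup.

\subsection{Torsion-free subgroups and the classification}
Let $a\in H_T$ either be $1$ or not be an involution class. Let $A=\langle a\rangle$, and let $\Delta_A$ be its preimage in $\Delta$. Then $\chi(\Delta_A)=\chi(\Delta^1)/|A|$, and \emph{every element of prime order in $\Delta_A$ lies in $\Delta^1$}.

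Let $v\in R$ have norm $q$ and lie above $p$. Let $\OO_v$ be the maximal order of $B_v$ and $P_v$ its maximal ideal. A uniformizer acts on $\OO_v/P_v=\FF_{q^2}$ by the non-trivial automorphism over $\FF_q$. So the target of
$$\rho_v\colon B_v^*/k_v^*\longrightarrow B_v^*/k_v^*(1+P_v)=(\FF_{q^2}^*/\FF_q^*)\rtimes\ZZ/2\ZZ$$
is dihedral of order $2(q+1)$, and the kernel is a pro-$p$ group. The elements of reduced norm one map onto the group $W_v$ of rotations of order $r_v=(q+1)/\gcd(2,q+1)$.

\begin{lemma}\label{build}
With $a$ as above, $\Delta$ contains a lattice of a fake quadric in each of the following cases.
\begin{enumerate}
\item[a)] $\Delta^1$ is torsion-free and $\chi(\Delta^1)=|A|$.
\item[b)] For some $v\in R$ above $p$, the group $\Delta^1$ has no element of order $p$ and $r_v\chi(\Delta^1)=|A|$. Moreover, $r_v$ is odd, or $\ord_va$ is odd, or $a$ is a square at $v$.
\end{enumerate}
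\end{lemma}
\begin{proof}
In case a) take $\Delta_A$. In case b) choose $y\in\Delta$ with norm class $a$. In the three subcases put $z=\rho_v(y)^{r_v}$, $z=\rho_v(y)$ (a reflection) and $z=1$, respectively. Then $\langle z\rangle\cap W_v=1$ and $\rho_v(\Delta_A)\subset W_v\langle z\rangle$. So $\Gamma=\Delta_A\cap\rho_v^{-1}\langle z\rangle$ has index at most $r_v$ in $\Delta_A$, and $\chi(\Gamma)\leq1$. An element of prime order in $\Gamma$ would lie in $\Delta^1$, hence in $\ker\rho_v$, and so would have order $p$. Thus $\Gamma$ is torsion-free.
\end{proof}

\begin{table}[htp]
\centering\small\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|l|c|c||c|c|c|c|}
\hline
$d$&$(R;S)$&$I$&classes&$\chi(\Delta^1)$&$a$&$w$&$v$\\
\hline
5&$(4,5)$&20&1&$1/5$&1&&4\\
&$(4,5;9)$&4&1&2&3&4&\\
&$(4,9)$&10&1&$2/5$&3&4&4\\
&$(4,11)$&8&2&$1/2$&1&&$\dagger$\\
&$(4,41)$&2&2&2&2&41&\\
&$(5,11)$&6&2&$2/3$&$(5+\sqrt5)/2$&11&5\\
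&$(5,31)$&2&2&2&$(5+\sqrt5)/2$&31&\\
\hline
8&$(2,7)$&16&2&$1/4$&1&&7\\
&$(2,7;7')$&4&2&2&$2+\sqrt2$&7&\\
&$(2,9)$&12&1&$1/3$&1&&2\\
&$(2,17)$&6&2&$2/3$&$2+\sqrt2$&17&2\\
&$(2,25)$&4&1&1&1&&\\
&$(7,9)$&2&2&2&3&7&\\
\hline
12&$(2,3)$&24&1&$1/6$&1&&$\dagger$\\
&$(2,3;11)$&4&2&2&2&3&\\
&$(2,13)$&4&2&1&1&&\\
&$(2,25)$&2&1&2&2&25&\\
&$(3,13)$&2&2&2&2&3&\\
\hline
13&$(3,3')$&12&1&$1/3$&$4+\sqrt{13}$&$3'$&$\dagger$\\
&$(3,4)$&8&2&$1/2$&1&&3\\
&$(3,4;3')$&4&2&2&2&3&\\
&$(3,13)$&2&2&2&$4+\sqrt{13}$&13&\\
\hline
17&$(2,2')$&24&1&$1/6$&$\varpi$&$2'$&$\dagger$\\
&$(2,13)$&2&2&2&$\varpi$&13&\\
\hline
21&$(3,4)$&4&1&1&3&4&3\\
&$(4,5)$&2&2&2&3&4&\\
\hline
24&$(2,3)$&8&1&$1/2$&1&&3\\
&$(3,5)$&2&2&2&2&3&\\
\hline
28&$(2,3)$&6&2&$2/3$&2&3&2\\
&$(2,7)$&2&1&2&$3+\sqrt7$&7&\\
\hline
33&$(2,3)$&4&2&1&$6+\sqrt{33}$&2&3\\
\hline
60&$(2,3)$&2&1&2&2&3&\\
\hline
\end{tabular}
\caption{The non-empty classes. The fourth column counts the Galois conjugates of $(R;S)$. The last four columns are used in the proof.}\label{final}
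\end{table}

\begin{thm}\label{main}
Over real quadratic fields there are exactly $51$ non-empty classes $[k,R,S,I]$, namely those of Table \ref{final} and their Galois conjugates. Every irreducible lattice in $\psl_2(\RR)\times\psl_2(\RR)$ which is defined over a real quadratic field and uniformizes a fake quadric belongs to one of them.
\end{thm}
\begin{proof}
By Theorem \ref{classical} and Lemmas \ref{fields} and \ref{empty}, it remains to construct a lattice for each row. Whenever $a\neq1$, the table names a prime $w\in R$ at which $-a$ is a square, so that $a$ is not an involution class. For odd $w$ this is seen in the residue field. For $w=\pP_4$, the field $k_w$ contains $\sqrt{-3}$. For $Nw=2$ we have $k_w=\QQ_2$ and $a\equiv-1\bmod8$; when $d=17$ this follows from $\varpi^2-5\varpi+2=0$.

In the rows whose last entry is blank, all possible $\ell$ are blocked, and Lemma \ref{build}~a) applies. In the rows which name a prime $v$, its residue characteristic is $7$ or is blocked, and Lemma \ref{build}~b) applies. Only two of these rows have $a\neq1$ and $r_v$ even. For $d=21$, the element $a=3=21/7$ is a square at $\pP_3$. For $d=33$, the element $a$ generates $\pP_3$. This leaves the four rows marked $\dagger$. In each we give a torsion-free subgroup with $\chi\leq1$.

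\emph{$d=5$, $(4,11)$.} For $v=\pP_{11}$ the group $W_v$ is cyclic of order $6$. The preimage in $\Delta^1$ of its subgroup of order $3$ has index at most $2$ and contains no involution. It is torsion-free because $3$ and $5$ are blocked.

\emph{$d=12$, $(2,3)$.} The common kernel of $\rho_{\pP_2}$ and $\rho_{\pP_3}$ has index at most $3\cdot2$ in $\Delta^1$. It embeds in a pro-$2$ group and in a pro-$3$ group, so it is torsion-free.

\emph{$d=17$, $(2,2')$.} Here $\chi(\Delta_A)=\frac1{12}$. Since $a$ is a unit at $w$, the group $\Delta_A$ embeds in $\OO_w^*/\ZZ_2^*$. It therefore maps to $(\OO_w/2\OO_w)^*$, which has order $12$. An element of prime order in $\Delta_A$ is represented by a root of unity $x$ of order $4$ or $3$. Then $\Nrd(x-1)$ is $2$ or $3$, so $x\notin1+2\OO_w$. Hence the kernel is torsion-free.

\emph{$d=13$, $(3,3')$.} Here $\chi(\Delta_A)=\frac16$. Let $v=\pP_3$, so that $k_v=\QQ_3$, and choose generators of $B_v$ with $i^2=-1$, $j^2=3$ and $ij=-ji$. As $4-\sqrt{13}\equiv-1\bmod v$, the element $a=3/(4-\sqrt{13})$ lies in the local square class of $-3=\Nrd j$. So the image of $\Delta_A$ in $B_v^*/\QQ_3^*(1+3\OO_v)$ is contained in
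$$G=\{1+tj\mid t\in\FF_9\}\rtimes\{1,i,j,ij\},$$
a group of order $36$. Let $\Gamma<\Delta_A$ be the preimage of the subgroup $U=\{1+tj\mid t\in\FF_3\}\times\{1,j\}$ of order $6$. Then $\chi(\Gamma)\leq1$.

An involution of $\Delta_A$ lies in $\Delta^1$, so $\rho_v$ sends it to $i$. It is therefore not in $\Gamma$. An element of order three is represented by a cube root of unity $x\equiv1+tj\bmod3\OO_v$. From $\Nrd(x-1)=3$ we get $N_{\FF_9/\FF_3}(t)=-1$, so $t\notin\FF_3$ and $x\notin\Gamma$. Hence $\Gamma$ is torsion-free.
\end{proof}

\begin{remark}
In every row $C_T$ is trivial, so $\Delta$ is unique up to conjugation by $B^+$. It is also a maximal lattice, as is required of the classes in \cite{Dz}. This follows from Borel's criterion \cite{Bo}: either $S$ is empty, or it consists of one prime at which some element of $H_T$ has odd valuation.
\end{remark}

\begin{remark}\label{compare}
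Table \ref{final} differs from the list of 39 classes in \cite{Dz} as follows.
\begin{itemize}
\item Counting conjugates, thirteen classes are added: $(4,9)$ and $(5,11)$ for $d=5$; $(2,7;7')$ for $d=8$; $(3,4;3')$ for $d=13$; $(3,4)$ for $d=21$; $(2,3)$ and $(2,7)$ for $d=28$; and $(2,3)$ for $d=33$. The first two, for example, are rejected in \cite{Dz} on account of elements of order $3$ and $5$. These elements do not exist, since $\pP_4$ splits in $K_3$ and $\pP_{11}$ splits in $K_5$.
\item The class $(2,13;3)$ for $d=12$ is empty. Its group $H_T$ has order $8$, while the computation in \cite{Dz} uses only two generators.
\item For $d=5$, the algebra printed as $v_2v_{31}$ should be $v_5v_{31}$. The index is $4$ for $d=8$, $(2,25)$, and it is $2$ for $d=60$.
\end{itemize}
In view of the disagreement already recorded in \cite{LSV}, we claim no priority for individual corrections.
\end{remark}

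\end{document}
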